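# The discrepancy of lattice points on a typical circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kátai–Környei and Erdős–Hall showed that, for almost all sums of two squares $n$, the $r(n)$ lattice points on the circle of radius $\sqrt n$ have angular discrepancy at most $r(n)^{\alpha+o(1)}$, where $\alpha=\log(4/\pi)/\log 2$. We prove that this exponent is optimal, and give an asymptotic formula for the discrepancy with an explicit constant. We also find the limit law of the mean-square discrepancy. The same asymptotic formula holds for the logarithms of the divisors of a typical integer modulo one.

## 1. Introduction

Let $n$ be a sum of two squares and let $r(n)$ be the number of $z\in\mathbb Z[i]$ with $|z|^2=n$. For an arc $I$ of angles put

$$\mathcal E_n(I)=\#\{z\in\mathbb Z[i]:|z|^2=n,\ \arg z\in I\}-\frac{|I|}{2\pi}r(n),\qquad \Delta(n)=\sup_I|\mathcal E_n(I)|.$$

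Let $\Delta_2(n)$ be the root mean square of $\mathcal E_n(I)$ when the endpoints of $I$ are independent and uniform. For any positive integer $n$, with $\tau(n)$ divisors, put

$$\Delta_{\log}(n)=\sup_I\big|\#\{d\mid n:\log d\in I \bmod 1\}-|I|\tau(n)\big|,$$

where $I$ runs over the arcs of $\mathbb T=\mathbb R/\mathbb Z$. The problem is to find the size of these discrepancies for typical $n$.

### Previous results

Put $\alpha=\log(4/\pi)/\log2=0.3485\ldots$. The work of Kátai and Környei [KK] and of Erdős and Hall [EH] gives

$$\Delta(n)\le r(n)^{\alpha+o(1)}$$

for almost all sums of two squares. Hall [H] and Kátai [Ka] obtained $\Delta_{\log}(n)\le\tau(n)^{\alpha+o(1)}$ for almost all integers; see [T] for a survey of that subject. Upper bounds with the same exponent were later proved for hyperbolic circles [CKLW, CF].

These bounds come from averaging absolute values of exponential sums. To my knowledge, the exponent had been neither improved nor shown to be optimal in either problem.

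### New results

Write $e(t)=e^{2\pi it}$. Let $\ell$ be the multiplicative function with

$$\ell(p^\nu)=\int_0^1|1+e(t)+\dots+e(\nu t)|\,dt .$$

Thus $\ell(p)=4/\pi$ and $1\le\ell(n)\le\tau(n)$. Let $n_1$ be the largest divisor of $n$ composed of primes $p\equiv1\pmod4$. We say that $f(n)\sim g(n)$ for almost all $n$ in a set if, for each $\varepsilon>0$, the $n$ with $|f(n)/g(n)-1|>\varepsilon$ have relative density zero in that set.

**Theorem 1.** *For almost all sums of two squares $n$,*

$$\Delta(n)\sim\frac2\pi\,\ell(n_1)\log\log\log n .$$

When $n_1$ is squarefree, the right side is $\frac2\pi(r(n)/4)^\alpha\log\log\log n$. Repeated prime factors do not affect the exponent for typical $n$, so $\Delta(n)=r(n)^{\alpha+o(1)}$ for almost all sums of two squares.

**Theorem 2.** *Choose $n$ uniformly among the sums of two squares up to $x$. As $x\to\infty$, the ratio $\ell(n_1)/\Delta_2(n)$ converges in law to $\sqrt{2\pi}\,|\mathsf N|$, where $\mathsf N$ is standard normal.*

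**Theorem 3.** *For almost all positive integers $n$,*

$$\Delta_{\log}(n)\sim\frac2\pi\,\ell(n)\log\log\log n .$$

Theorem 5 below gives these asymptotic formulas with the number of prime factors prescribed exactly.

### Method

The strategy comes from Lu's study [Lu] of characteristic polynomials of random permutations, which builds on Cook and Zeitouni [CZ]. One conditions on the exact number of factors in a product of terms $|1\pm e(\cdot)|$ and transfers to independent samples. One then tilts their law exponentially and shows that rational resonances lose a fixed amount per factor.

Here prime factors replace cycles, and we study Fourier coefficients at integer frequencies $h$. The weight $1/h$ in the discrepancy selects the tilt $1$. With $K$ prime factors, the normalized coefficients behave like a Poisson process of intensity $dy/y^2$. Those larger than $1/K$ add up to about $\log K$.

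Two further ingredients are needed. Lemma 2 gives a resonance gap for up to $K$ frequencies at once, which lets us align the large coefficients. Lemma 5 shows that the remaining coefficients cancel, uniformly on the circle. No result of [Lu] or [CZ] is assumed.

## 2. The random model

For a finite positive measure $\mu$ on $\mathbb T$, write $|\mu|$ for its mass and $\hat\mu(h)=\int e(-ht)\,d\mu(t)$. Let $D(\mu)$ and $D_2(\mu)$ be the supremum and the root mean square of $\big|\mu(I)-|\mu||I|\big|$ over arcs.

The periodic function $E(t)=\mu([0,t))-|\mu|t$ satisfies $|E(t)-E(t')|\le D(\mu)$, and

$$\hat E(h)=\frac{\hat\mu(h)}{2\pi ih}\quad(h\ne0),\qquad D_2(\mu)^2=\frac1{\pi^2}\sum_{h\ge1}\frac{|\hat\mu(h)|^2}{h^2}.\tag{1}$$

If $\mu'$ is obtained from $\mu$ by moving mass through distances at most $\xi$, then

$$|D(\mu)-D(\mu')|\le2\xi|\mu|,\qquad |D_2(\mu)-D_2(\mu')|\le\sqrt{2\xi}\,|\mu|.\tag{2}$$

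The first bound follows by enlarging arcs and the second from Minkowski's inequality. Put $m=4/\pi$.

**Theorem 4.** *Fix $B\ge1$. For each $K$ let $\mu_0$ be a deterministic positive measure on $\mathbb T$ with $|\mu_0|\le K^B$. Suppose that $g=|\hat\mu_0|$ satisfies*

$$\sum_{e^j<h\le e^{j+1}}\frac{g(h)}h=1+o(1)\tag{3}$$

*as $K\to\infty$, uniformly for integers $K/10\le j\le2K$. Let $\theta_1,\dots,\theta_K$ be independent and uniform on $\mathbb T$, and put*

$$\mu_k=\mu_0*(\delta_0+\delta_{\theta_1})*\dots*(\delta_0+\delta_{\theta_k}).$$

*Then $D(\mu_K)/(m^K\log K)\to2/\pi$ in probability, and $m^K/D_2(\mu_K)\to\sqrt{2\pi}\,|\mathsf N|$ in law.*

The measure $\mu_0$ will account for the small primes. The case $\mu_0=\delta_0$ gives the discrepancy of the $2^K$ subset sums of $K$ random angles.

In Sections 3 and 4, $K$ is large and "whp" means with probability tending to one. The index $k=k(K)$ is deterministic and satisfies $K-30\log K\le k\le K$. Put $w(t)=\frac\pi2|\cos\pi t|$, so that $\int_0^1 w=1$. For $h\ge1$ define

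$$Y_h^{(k)}=\frac{\hat\mu_k(h)}{hm^k},\qquad X_h=X_h^{(k)}=|Y_h^{(k)}|=\frac{g(h)}h\prod_{j\le k}w(h\theta_j).$$

Set $H_0=e^{\lfloor K/7\rfloor}$, $H=e^{2K}$ and $\mathcal H=\mathbb Z\cap(H_0,H]$. Then

$$\mathbb EX_h=\frac{g(h)}h,\qquad\sum_{h\in\mathcal H}\frac{g(h)}h\le2K,\qquad X_h\le\frac{2^K}h.\tag{4}$$

The choice of $H_0$ uses the inequality

$$A:=\int_0^1 w\log w=\log\pi-1=0.1447\ldots>\tfrac17 .$$

## 3. The large Fourier coefficients

**Lemma 1.** *(a) There is $c>0$ such that whp $\sum_{h\le H_0}X_h\le e^{-cK}$.*

*(b) For measurable $\Phi\ge0$ with $\Phi(0)=0$,*

$$\mathbb E\sum_{h\in\mathcal H}\Phi(X_h)=\int_0^\infty\Phi(y)\,\rho(\log y)\,\frac{dy}{y^2}.$$

*Here $0\le\rho(v)\le1+o(1)$ uniformly on $\mathbb R$, and $\rho(v)=1+o(1)$ uniformly for $|v|\le\sqrt K$. In particular, whp $X_h\le\log K$ for all $h\in\mathcal H$.*

*Proof.* (a) For fixed $0<s<1$,

$$\mathbb E\Big(\sum_{h\le H_0}X_h\Big)^s\le\sum_{h\le H_0}\mathbb EX_h^s\ll K^Be^{(1-s)K/7}\Big(\int w^s\Big)^k .$$

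We have $\log\int w^s=-(1-s)A+O((1-s)^2)$. Since $A>1/7$, the bound is exponentially small for $s$ close to $1$. Apply Markov's inequality.

(b) Let $V=\log w(t)$, where $t$ has density $w$, and let $\psi(u)=\mathbb Ee^{iu(V-A)}$. The beta integral

$$\int_0^1|1+e(t)|^z\,dt=\frac{\Gamma(1+z)}{\Gamma(1+z/2)^2}$$

and Stirling's formula give $|\psi(u)|\ll|u|^{-1/2}$. Also $V$ has a density, mean $A$ and finite variance. Hence $|\psi(u)|\le(1+u^2)^{-c}$ for some $c>0$, and $|\psi'(u)|\ll|u|$.

Let $\varphi$ be the density of a sum of $k$ independent copies of $V$. Plancherel's theorem gives

$$\int\varphi'(v)^2\,dv\ll\int u^2|\psi|^{2k}\,du\ll K^{-3/2},$$

$$\int(v-Ak)^2\varphi'(v)^2\,dv\ll\int(1+k^2u^4)|\psi|^{2k-2}\,du\ll K^{-1/2}.$$

Cauchy–Schwarz with weight $K+(v-Ak)^2$ yields $\|\varphi\|_\infty\le\|\varphi'\|_1\ll K^{-1/2}$.

Tilting by $\prod_jw(h\theta_j)$ gives the stated identity with

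$$\rho(v)=\sum_{h\in\mathcal H,\ g(h)>0}\frac{g(h)}h\,\varphi\big(v+\log h-\log g(h)\big).$$

For $e^j<h\le e^{j+1}$, replace the last factor by $\varphi(v+j)$. If $g(h)\ge K^{-2}$, this changes the factor by at most the integral of $|\varphi'|$ over the interval of radius $(B+3)\log K$ about $v+j$. By (3), these changes contribute $O(K^{-1/2}\log K)$ in total. The terms with $g(h)<K^{-2}$ have total weight $O(1/K)$. Therefore

$$\rho(v)=(1+o(1))\sum_{\lfloor K/7\rfloor\le j<2K}\varphi(v+j)+o(1)=\int_{v+\lfloor K/7\rfloor}^{v+2K}\varphi+o(1).$$

Since $1/7<A<2$, Chebyshev's inequality finishes the proof. ∎

Call positive integers $h_1,\dots,h_r$ **$R$-independent** if the only integer solution of $\sum n_ih_i=0$ with all $|n_i|\le R$ is the zero solution.

**Lemma 2 (resonance gap).** *Let $h_1,\dots,h_r$ be $R$-independent, where $R\ge250r$ is an integer. For every positive integer $h_0\notin\{h_1,\dots,h_r\}$,*

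$$\int_0^1\prod_{i=0}^rw(h_it)\,dt\le e^{1/8}.$$

*Consequently, if also $h_0>H_0$, then*

$$\mathbb E\prod_{i=0}^rX_{h_i}\le 3K^Be^{-K/56}\prod_{i=1}^r\frac{g(h_i)}{h_i}.\tag{5}$$

*Proof.* The Fourier coefficients of $w$ are $c_n=(-1)^{n+1}/(4n^2-1)$. Among $n\ge1$, the positive coefficients sum to $\pi/8$ and the negative ones to $\pi/8-1/2$.

Let $M=\lfloor R/2\rfloor$. Since $\sum_{|n|>M}|c_n|=1/(2M+1)\le1/R$, we have

$$w(t)\le P(t):=\frac1R+\sum_{|n|\le M}c_ne(nt).$$

Put $Q(t)=(1+1/R)^{-r}\prod_{i=1}^rP(h_it)$. By $R$-independence, the frequencies $\sum n_ih_i$ with $|n_i|\le M$ are distinct. So $\hat Q(0)=1$, and every other nonzero coefficient is a nonempty product of numbers $c_{n_i}/(1+1/R)$ with $n_i\ne0$.

Such a product lies in $[-1/15,1/3]$. It can exceed $1/9$ only if it has a single factor and $n_i=\pm1$. Hence $\hat Q(h_0)\le1/9$, and

$$\begin{aligned}\int Q(t)w(h_0t)\,dt&=1+2\sum_{n\ge1}c_n\hat Q(nh_0)\\&\le1+2\Big[\frac1{27}+\frac13\Big(\frac\pi8-\frac13\Big)+\frac1{15}\Big(\frac12-\frac\pi8\Big)\Big]<1.128.\end{aligned}$$

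Finally $1.128(1+1/R)^r\le1.128\,e^{1/250}<e^{1/8}$. To obtain (5), raise the bound to the power $k$ and use $g(h_0)/h_0\le K^B/H_0$. ∎

**Lemma 3 (no short relations).** *Whp, every $S\subset\mathcal H$ with $|S|\le K$ and $\prod_{h\in S}(X_h/K^4)\ge e^{-K/100}$ is $K^2$-independent.*

*Proof.* Whp every factor $X_h/K^4$ is at most $1$. It therefore suffices to exclude minimal dependent sets $S=\{h_0,\dots,h_r\}$ with $1\le r<K$.

In such a set, $h_1,\dots,h_r$ are $K^2$-independent, and they leave at most $(2K^2+1)^{r+1}$ choices for $h_0$. By (4) and (5), summing over minimal dependent sets gives

$$\mathbb E\sum_S\prod_{h\in S}\frac{X_h}{K^4}\le3K^Be^{-K/56}\sum_{r\ge1}\frac{(2K^2+1)^{r+1}(2K)^r}{K^{4(r+1)}}\ll K^Be^{-K/56}.$$

Apply Markov's inequality. ∎

We will use the standard fact that the Fejér mean of degree $R$ of a Lipschitz function $f$ on $\mathbb T$ is uniformly within $O(\operatorname{Lip}(f)R^{-1/2})$ of $f$.

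**Lemma 4 (factorization).** *Fix $r\ge2$. Let $\Phi:[0,\infty)\to[0,1]$, possibly depending on $K$, have the form*

$$\Phi(y)=\int_{\mathbb R}b(u)y^{1+iu}\,du,\qquad\int_{\mathbb R}(1+|u|)|b(u)|\,du\ll1 .$$

*Then*

$$\sum_{\substack{h_1,\dots,h_r\in\mathcal H\\ \text{distinct}}}\mathbb E\prod_{j=1}^r\Phi(X_{h_j})=\Big(\sum_{h\in\mathcal H}\mathbb E\Phi(X_h)\Big)^r+o(1).$$

*Proof.* Put $R=K^{2r+4}$ and expand the right side as a sum over tuples.

First consider an $R$-independent tuple. Let $z_j=1+iu_j$ and

$$G=\int\prod_jw(h_jt)^{z_j}\,dt,\qquad G_0=\prod_j\int w^{z_j}.$$

These become equal when each $w^{z_j}$ is replaced by its Fejér mean of degree $R$. Since $w^{z_j}$ is bounded and has Lipschitz constant $O(1+|u_j|)$,

$$|G-G_0|\ll R^{-1/2}\Big(1+\sum_j|u_j|\Big).$$

The case $u_1=\dots=u_r=0$ shows that always $|G|\le1+O(R^{-1/2})$. Also $|G_0|\le1$. Thus $|G^k-G_0^k|\ll K|G-G_0|$. Integrating against $\prod_j b(u_j)$ gives

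$$\Big|\mathbb E\prod_j\Phi(X_{h_j})-\prod_j\mathbb E\Phi(X_{h_j})\Big|\ll KR^{-1/2}\prod_j\frac{g(h_j)}{h_j}.$$

By (4), these errors sum to $O(1/K)$.

In a dependent tuple, choose a maximal $R$-independent subfamily. Given that subfamily, there are $K^{O(1)}$ choices for the other entries. Use $\Phi(y)\ll y$ on the subfamily and on one further entry, and $\Phi\le1$ on the rest. By (5), dependent tuples contribute at most $K^{O(1)}e^{-K/56}$ on the left. By (4), they contribute at most $K^{O(1)}/H_0$ on the right, including tuples with repeated entries. ∎

## 4. Proof of Theorem 4

### 4.1 The mean square

Take $k=K$. If $\Phi:(0,\infty)\to[0,1]$ is fixed, smooth and compactly supported, then Lemma 4 applies by Fourier inversion in $\log y$. Lemmas 1 and 4 and the Bonferroni inequalities give

$$\mathbb E\prod_{h\in\mathcal H}(1-\Phi(X_h))\longrightarrow\exp\Big(-\int_0^\infty\Phi(y)\,\frac{dy}{y^2}\Big).$$

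By Lemma 1(b), the left side is uniformly Lipschitz in $\Phi$ for the norm of $L^1(dy/y^2)$. The limit therefore holds for $\Phi(y)=1-e^{-ty^2}$, where $t>0$.

Frequencies outside $\mathcal H$ contribute $o(1)$ to $\sum X_h^2$ whp, by Lemma 1(a) and (4). Thus

$$\mathbb E\exp\Big(-t\sum_{h\ge1}X_h^2\Big)\longrightarrow e^{-\sqrt{\pi t}}.$$

This is the Laplace transform of $\pi/(2\mathsf N^2)$. By (1), $D_2(\mu_K)^2/m^{2K}$ converges in law to $1/(2\pi\mathsf N^2)$, as required.

### 4.2 The lower bound

Again take $k=K$. Fix $0<\delta<1/2$ and put

$$\Lambda=\{h\in\mathcal H:K^{-1+\delta}\le X_h\le1\}.$$

Choose a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-1+\delta,0]$ with $\int\chi>1-2\delta$. The function $\Phi(y)=y\chi(\log y/\log K)$ satisfies the hypotheses of Lemma 4. For $Z=\sum_{h\in\mathcal H}\Phi(X_h)$, Lemmas 1 and 4 give

$$\mathbb EZ\sim\Big(\int\chi\Big)\log K,\qquad\operatorname{Var}Z\le\mathbb EZ+o(1).$$

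Also $\mathbb E|\Lambda|\ll K^{1-\delta}$. Hence whp

$$\sum_{h\in\Lambda}X_h\ge(1-2\delta)\log K,\qquad|\Lambda|\le K^{1-\delta/2}.\tag{6}$$

Assume (6) and the conclusions of Lemmas 1(a) and 3. Then $\prod_{h\in\Lambda}(X_h/K^4)=e^{-o(K)}$, so $\Lambda$ is $K^2$-independent.

Let $F(t)=\sum_{|n|<K}(1-|n|/K)e(nt)\ge0$ be the Fejér kernel. Form the Riesz products

$$Q_\pm(t)=\prod_{h\in\Lambda}F(ht+\beta_h^\pm).$$

The frequencies in each expansion are distinct, so $\int Q_\pm=1$. There are $e^{o(K)}$ of them, and all coefficients have modulus at most $1$.

Let $n\notin\Lambda$ be a positive frequency of $Q_\pm$. We claim that $X_n\le e^{-c'K}$ for a fixed $c'>0$. For $n\le H_0$ this is Lemma 1(a), and for $n>H$ it follows from (4). For $n\in\mathcal H$, the set $\Lambda\cup\{n\}$ is not $K^2$-independent, so Lemma 3 gives $X_n\le e^{-K/100+o(K)}$.

Let $E$ be the error function of $\mu_K$. By (1), we can choose the phases $\beta_h^\pm$ so that

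$$\int EQ_\pm=\hat E(0)\pm\frac{m^K}\pi\Big(1-\frac1K\Big)\sum_{h\in\Lambda}X_h+o(m^K).$$

Since $Q_\pm$ are probability densities, the two integrals differ by at most $D(\mu_K)$. As $\delta$ is arbitrary, (6) shows that for each $\varepsilon>0$, whp

$$D^*:=\frac{\pi D(\mu_K)}{2m^K\log K}\ge1-\varepsilon.\tag{7}$$

### 4.3 Cancellation among the small coefficients

For $k\le k'\le K$ and $J=k'-k$, define

$$U_{k,k'}f(t)=m^{-J}\sum_{\epsilon\in\{0,1\}^J}f(t-\epsilon\cdot\theta),\qquad\epsilon\cdot\theta=\sum_{j=1}^J\epsilon_j\theta_{k+j}.$$

This operator sends $Y_h^{(k)}e(ht)$ to $Y_h^{(k')}e(ht)$.

**Lemma 5.** *Fix $\gamma>0$. Let $f(t)=\sum_{h\in\mathcal H}a_he(ht)$, where the $a_h$ are functions of $\theta_1,\dots,\theta_k$. Suppose that $|a_h|\le X_h^{(k)}$, and that $a_h=0$ whenever $X_h^{(k)}>K^{-1-\gamma}$. Then whp*

$$\|U_{k,k'}f\|_\infty\le2^JK^{-\gamma/4}+C_\gamma m^{-J}\sum_h|a_h|.$$

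*Proof.* We first show that $\Omega=\{t:|f(t)|>K^{-\gamma/4}\}$ has exponentially small measure. For integers $u>(1+\gamma)\log K-1$, put

$$S_u=\{h\in\mathcal H:e^{-u-1}<X_h\le e^{-u}\},\qquad f_u(t)=\sum_{h\in S_u}a_he(ht).$$

Then $f=\sum_uf_u$. Lemma 1(b) gives $\mathbb E\sum_{h\in S_u}X_h\le2$. Hence whp $\sum_{h\in S_u}X_h\le u^2$ for all these $u$, and so $\|f_u\|_2\le ue^{-u/2}$. Assume this and the conclusion of Lemma 3.

Let $q=\lceil K/(4000u)\rceil$. If $q\ge2$, then $qu\le K/2000$. Each $h\in S_u$ has $X_h/K^4\ge e^{-6u}$, so every set of at most $2q$ elements of $S_u$ is $K^2$-independent. Two sums of $q$ elements of $S_u$ are therefore equal only if their terms agree up to order. As in Rudin [R], expanding the $2q$-th moment gives

$$\|f_u\|_{2q}\le(q!)^{1/(2q)}\|f_u\|_2\le\sqrt K\,ue^{-u/2}.$$

This also holds trivially if $q=1$.

Put $\beta=\gamma/(5+5\gamma)$. Since $\log K<(u+1)/(1+\gamma)$, Markov's inequality gives

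$$\big|\{|f_u|>K^{-\gamma/4}u^{-2}\}\big|\le\big(K^{1/2+\gamma/4}u^3e^{-u/2}\big)^{2q}\le e^{-2\beta qu}\le e^{-\beta K/4000}e^{-\beta u}.$$

Summing over $u$ yields $|\Omega|\le e^{-\beta K/4000}$.

Now fix $\theta_1,\dots,\theta_k$ with this property, and put $d=\lceil16000/\beta\rceil$. If $\epsilon^{(1)},\dots,\epsilon^{(d)}\in\{0,1\}^J$ are linearly independent over $\mathbb R$, then for each $t$ the vector $(t-\epsilon^{(i)}\cdot\theta)_{i\le d}$ is uniform on $\mathbb T^d$. It lies in $\Omega^d$ with probability at most $e^{-4K}$.

Take a union bound over the at most $2^{Jd}=K^{O(1)}$ such families and over a grid of $\lceil e^{3K}\rceil$ equally spaced points $t$. Whp, for every grid point, the set $\{\epsilon:t-\epsilon\cdot\theta\in\Omega\}$ spans a space of dimension less than $d$. Such a space projects injectively onto fewer than $d$ coordinates, so it contains at most $2^d$ vertices of the cube. At grid points, therefore,

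$$\sum_\epsilon|f(t-\epsilon\cdot\theta)|\le2^JK^{-\gamma/4}+2^d\sum_h|a_h|.$$

Since $\|f'\|_\infty\le2\pi e^{2K}\sum|a_h|$, passing to arbitrary $t$ adds at most $\sum|a_h|$. ∎

### 4.4 The upper bound

Convolve $\mu_K$ with the uniform probability measure on $[-2^{-K},2^{-K}]$. The Fourier coefficients $\sigma_h$ of that measure satisfy $|\sigma_h|\le\min(1,2^K/h)$. By (2), the discrepancy changes by at most $2K^B$. Using (1), (4) and Lemma 1(a), we get whp

$$D^*\log K\le\|W\|_\infty+o(1),\qquad W(t)=\sum_{h\in\mathcal H}\sigma_hY_h^{(K)}e(ht).\tag{8}$$

Fix $0<\delta<1$. We apply Lemma 5 twice, with

$$k'=K-\lfloor\tfrac\delta4\log K\rfloor,\qquad k=k'-\lfloor20\log K\rfloor,\qquad\mathcal S=\{h\in\mathcal H:X_h^{(k)}>K^{-101}\}.$$

Write $W=U_{k',K}U_{k,k'}f_1+U_{k',K}f_2+f_3$, where

$$f_1=\sum_{h\in\mathcal H\setminus\mathcal S}\sigma_hY_h^{(k)}e(ht),\qquad f_2=\sum_{\substack{h\in\mathcal S\\X_h^{(k')}\le K^{-1-\delta}}}\sigma_hY_h^{(k')}e(ht),$$

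and $f_3$ consists of the terms of $W$ with $h\in\mathcal S$ and $X_h^{(k')}>K^{-1-\delta}$.

**The first term.** By (4), whp the coefficients of $f_1$ have absolute sum at most $K^2$. Since $2^{20}<e^{14}$ and $m^{20}>e^4$, Lemma 5 with $\gamma=100$ gives $\|U_{k,k'}f_1\|_\infty\ll K^{-2}$ whp. The operator $U_{k',K}$ has norm at most $K$ on $L^\infty$. So this term is $o(1)$ whp.

**The second term.** We have $\mathbb E(X_h^{(k')}\mid\theta_1,\dots,\theta_k)=X_h^{(k)}$. Hence Lemma 1(b) gives

$$\mathbb E\sum_{h\in\mathcal S}X_h^{(k')}\mathbf 1\{X_h^{(k)}\le\log K\}\ll\log K.$$

Whp all these indicators equal $1$. So whp the coefficients of $f_2$ have absolute sum at most $\log^2K$. Lemma 5 with $\gamma=\delta$ gives whp

$$\|U_{k',K}f_2\|_\infty\ll K^{(\log2-1)\delta/4}+K^{-(\log m)\delta/4}\log^2K=o(1).$$

**The third term.** Whp $\|f_3\|_\infty\le\Xi\log K$, where

$$\Xi=\frac1{\log K}\sum_{h\in\mathcal H}X_h^{(K)}\mathbf 1\{K^{-1-\delta}<X_h^{(k')}\le\log K\}.$$

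Conditioning as above and using Lemma 1(b), we find $\mathbb E\Xi=1+\delta+o(1)$.

By (8), whp $D^*\le\Xi+o(1)$. Since $\Xi\ge0$, the lower bound (7) implies $\mathbb E(1-\Xi)_+\to0$. Therefore $\mathbb E(\Xi-1)_+=\delta+o(1)$, and

$$\mathbb P(D^*>1+2\sqrt\delta)\le\sqrt\delta+o(1).$$

As $\delta$ is arbitrary, this and (7) prove Theorem 4. ∎

## 5. Transfer to the integers

Let $\mathcal P$ be a set of primes with angles $\theta_p\in\mathbb T$. In this section all primes belong to $\mathcal P$. We assume:

**(H1)** No nontrivial finite integer combination of the $\theta_p$ vanishes in $\mathbb T$.

**(H2)** There are $\kappa,c>0$ such that, uniformly for integers $j\ge1$ and arcs $I$,

$$\sum_{\substack{e^j<p\le e^{j+1}\\ \theta_p\in I}}\frac1p\le\frac{\kappa|I|}j+O(e^{-c\sqrt j}).$$

Let $\mathcal N$ be the set of integers composed of primes in $\mathcal P$, and let $\omega(n)$ count distinct prime factors. Extend $\theta$ to $\mathcal N$ by $\theta_{ab}=\theta_a+\theta_b$, and put $\lambda_n=\sum_{d\mid n}\delta_{\theta_d}$. Write

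$$L=\log\log x,\qquad\Pi_k=\frac x{\log x}\frac{(\kappa L)^{k-1}}{(k-1)!}.$$

**Theorem 5.** *Assume (H1) and (H2), and fix $\varepsilon>0$ and $C>1$. Uniformly for $L/C\le k\le CL$, the number of $n\le x$ in $\mathcal N$ with*

$$\omega(n)=k,\qquad\Big|\frac{\pi D(\lambda_n)}{2\ell(n)\log L}-1\Big|>\varepsilon$$

*is $o(\Pi_k)$.*

In our two applications, $\Pi_k$ is the order of magnitude of the number of all $n\le x$ in $\mathcal N$ with $\omega(n)=k$, by the Selberg–Delange method. We do not need this fact.

### 5.1 Small primes

Put $j_0=\lceil L^3\rceil$ and $y=e^{j_0}$. Consider the integers $a\in\mathcal N$ with no prime factor above $y$. Let $\mathbb P_t$ be the probability law on these integers proportional to $t^{\omega(a)}/a$.

**Lemma 6.** *Fix $t_0,\eta>0$. Uniformly for $0<t\le t_0$, with $\mathbb P_t$-probability $1-o(1)$, we have $\tau(a)\le L^{3t_0+1}$ and*

$$\bigg|\sum_{e^j<h\le e^{j+1}}\frac{|\hat\lambda_a(h)|}{h\,\ell(a)}-1\bigg|\le\eta\qquad\text{for all integers }j\ge\sqrt L.\tag{9}$$

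*Proof.* The exponents of the primes in $a$ are independent, and $\mathbb P_t(p^\nu\|a)\le t_0p^{-\nu}$ for $\nu\ge1$. Thus $\mathbb E\tau(a)\ll(\log y)^{t_0}$, which proves the first claim. In particular we may assume $\omega(a)\ll\log L$.

*Step 1: there are no near-relations.* Fix a large $M$. Put $M_p=\lceil M\log^2p\rceil$ and $\xi=e^{-\sqrt L/2}$. A *near-relation* is a nonzero integer vector $(n_p)_{p\mid a}$ with $|n_p|\le M_p$ and $\|\sum n_p\theta_p\|<\xi$, where $\|\cdot\|$ is the distance to $0$ in $\mathbb T$. We show that with probability $1-o(1)$ there is none.

Fix a large $j_1$. By (H1), for large $x$ no near-relation is supported on primes up to $e^{j_1}$.

Let $S_j$ be the set of prime factors of $a$ up to $e^{j+1}$. Since $\mathbb E2^{|S_j|}\ll j^{t_0}$, there is $C_1=C_1(t_0)$ such that

$$|S_j|\le C_1\log j\qquad(j\ge j_1)$$

outside an event of probability $O(1/j_1)$.

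Suppose these bounds hold and that the largest prime $q$ in the support of a near-relation lies in $(e^j,e^{j+1}]$, where $j_1\le j<j_0$. Given $S=S_j\setminus\{q\}$, the angle $\theta_q$ must lie in one of $\exp(O_M(\log^2j))$ arcs of length at most $2\xi$, determined by $S$. Moreover

$$\mathbb P_t(S_j=S\cup\{q\})=\frac t{q-1}\,\mathbb P_t(S_j=S).$$

Sum over $q$ using (H2), then over $S$ and $j$. The probability of such a near-relation is at most

$$\sum_{j_1\le j<j_0}e^{O_M(\log^2j)}\big(\xi+e^{-c\sqrt j}\big).$$

This tends to zero when first $x\to\infty$ and then $j_1\to\infty$.

*Step 2: averaging over $h$.* For $p^\nu\|a$, put $G_p(u)=|1+e(u)+\dots+e(\nu u)|/\ell(p^\nu)$. Then

$$|\hat\lambda_a(h)|/\ell(a)=\prod_{p\mid a}G_p(h\theta_p).$$

Let $P_p$ be the Fejér mean of $G_p$ of degree $M_p$. It is nonnegative and has integral $1$. Also $|G_p-P_p|\le\eta_p:=C_2\nu^2/\sqrt{M_p}$, with $C_2$ absolute.

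Since $\sum_p1/(p\log p)$ converges, $\mathbb E\sum_{p\mid a}\eta_p\ll M^{-1/2}$. So $\sum\eta_p\le M^{-1/4}$ with probability $1-O(M^{-1/4})$. On the torus $\mathbb T^{\omega(a)}$ we have

$$\Big|\prod G_p-\prod P_p\Big|\le\prod(P_p+\eta_p)-\prod P_p.\tag{10}$$

The two products on the right are nonnegative trigonometric polynomials, with constant terms $\prod(1+\eta_p)$ and $1$. Each has $e^{O_M(\log^2L)}$ terms, with bounded coefficients.

Evaluate them at $(h\theta_p)_p$ and sum over $e^j<h\le e^{j+1}$ with weight $1/h$. By Step 1 and partial summation, each nonconstant term contributes $O(e^{-j}/\xi)=O(e^{-\sqrt L/2})$. These contributions total $o(1)$. By (10), the left side of (9) is at most $\exp(M^{-1/4})-1+o(1)$. Since $M$ is arbitrary, the lemma follows. ∎

By a diagonal argument, the lemma also holds for some $\eta=\eta(x)\to0$. Call $a$ **good** if it satisfies the conclusions for this $\eta(x)$.

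If $a$ is good and $K\asymp L$, then $\mu_0=\lambda_a/\ell(a)$ satisfies the hypotheses of Theorem 4. That theorem applies along every sequence of such pairs $(a,K)$, so its conclusions hold uniformly in them.

### 5.2 Proof of Theorem 5

Write $n=an'$, where $a$ contains exactly the prime factors up to $y$. Discard the $n\le x$ for which $n\le\sqrt x$, or $n'$ is not squarefree, or $a>x^{1/4}$. By Rankin's trick with exponent $1/\log y$, their number is

$$\ll\sqrt x+x/y+x(\log y)^{O(1)}e^{-\log x/(4\log y)}.$$

This is $o(\Pi_k)$, since $\Pi_k\ge x(\log x)^{-O(1)}$. For the remaining $n$ with $\omega(n)=k$ we have

$$n'=p_1\cdots p_K>x^{1/4},\qquad K=k-\omega(a)\ge1.$$

Put $T=\kappa(L-\log j_0)+1$. For arcs with $|I|\ge5^{-CL}$, hypothesis (H2) gives

$$\sum_{\substack{y<p\le x\\ \theta_p\in I}}\frac1p\le T|I|,\qquad\sum_{\substack{y<p\le z\\ \theta_p\in I}}\log p\ll z|I|\quad(z>0).\tag{11}$$

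Divide $\mathbb T^K$ into cubical cells of side $5^{-K}$. Let $\mathcal C$ be a union of cells that is invariant under permutations of the coordinates.

Fix $a$, and count the remaining $n$ whose angle vector $(\theta_{p_1},\dots,\theta_{p_K})$ lies in $\mathcal C$. Since $\sum\log p_i>\frac14\log x$, symmetry bounds this count by

$$\frac4{(K-1)!\log x}\sum_{\substack{p_1\cdots p_K\le x/a,\ p_i>y\\(\theta_{p_i})\in\mathcal C}}\log p_K\ \ll\ |\mathcal C|\,\frac x{a\log x}\frac{T^{K-1}}{(K-1)!}.$$

Here we applied (11) cell by cell, summing over $p_K$ first.

Put $t=k/T$, which is bounded by a constant $t_0$. Then

$$\frac{T^{K-1}}{(K-1)!}\le\frac{T^{k-1}}{(k-1)!}t^{\omega(a)},\qquad\sum_a\frac{t^{\omega(a)}}a\ll j_0^{\kappa t}\asymp\Big(\frac{\kappa L}T\Big)^{k-1}.$$

The count is therefore

$$\ll|\mathcal C|\,\Pi_k\,\mathbb P_t(a).\tag{12}$$

Taking $\mathcal C=\mathbb T^K$ and using Lemma 6, we see that the $n$ whose part $a$ is not good number $o(\Pi_k)$.

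If $a$ is good, then $K\sim k$ and $\log K\sim\log L$. Also $\ell(n)=\ell(a)m^K$, and $\lambda_n/\ell(a)$ is the measure $\mu_K$ built from the angles $\theta_{p_1},\dots,\theta_{p_K}$.

Let $\mathcal C$ be the union of the cells containing a point where $|D^*-1|>\varepsilon/2$, with $D^*$ as in (7). For large $x$, it contains the angle vector of every exceptional $n$ with this $a$. By (2), $D^*$ varies by $o(1)$ on a cell, so $|D^*-1|>\varepsilon/4$ throughout $\mathcal C$. Theorem 4 gives $|\mathcal C|=o(1)$, uniformly in good $a$. Summing (12) over $a$ completes the proof. ∎

### 5.3 Removing the conditioning

The standard mean-value bound for nonnegative multiplicative functions [HT, Theorem 01], with (H2), gives for fixed $t>0$

$$\sum_{n\le x,\ n\in\mathcal N}t^{\omega(n)}\ll\frac x{\log x}\exp\Big(t\sum_{p\le x}\frac1p\Big)\ll x(\log x)^{\kappa t-1}.$$

Taking $t=1/2$ and $t=2$ shows that only $o(x(\log x)^{\kappa-1})$ of these $n$ have $\omega(n)\notin[\kappa L/2,2\kappa L]$. Also $\sum_k\Pi_k=x(\log x)^{\kappa-1}$. Theorem 5 therefore gives

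$$\#\Big\{n\le x,\ n\in\mathcal N:\Big|\frac{\pi D(\lambda_n)}{2\ell(n)\log L}-1\Big|>\varepsilon\Big\}=o\big(x(\log x)^{\kappa-1}\big).\tag{13}$$

For $\sqrt x<n\le x$ we have $\log L\sim\log\log\log n$.

## 6. Proofs of Theorems 1–3

**Proof of Theorem 3.** Take all primes, with $\theta_p=\log p\bmod1$. Hypothesis (H1) follows from unique factorization and the irrationality of $e^j$ for nonzero integers $j$.

The set $\{v\in(j,j+1]:v\bmod1\in I\}$ consists of at most two intervals, of total length $|I|$. So the prime number theorem with its classical error term gives (H2) with $\kappa=1$. Since $\Delta_{\log}(n)=D(\lambda_n)$, the theorem follows from (13). ∎

**Proof of Theorem 1.** Take $\mathcal P=\{p\equiv1\bmod4\}$. Write $p=\varpi_p\bar\varpi_p$ with $0<\arg\varpi_p<\pi/4$, and put $\theta_p=\frac4\pi\arg\varpi_p$. Then $e(\theta_p)=(\varpi_p/\bar\varpi_p)^4$, and unique factorization in $\mathbb Z[i]$ gives (H1).

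Kubilius's theorem on Gaussian primes in sectors ([Ku]; see also [FKW, §2.3]) gives, uniformly in arcs $I$,

$$\#\{p\le z:p\in\mathcal P,\ \theta_p\in I\}=\frac{|I|}2\int_2^z\frac{dv}{\log v}+O\big(ze^{-c\sqrt{\log z}}\big).\tag{14}$$

Partial summation gives (H2) with $\kappa=1/2$.

Every sum of two squares is uniquely $n=bn_1$, where $n_1\in\mathcal N$ and $b=2^jq^2$ with $q$ composed of primes $\equiv3\pmod4$. The lattice points are the products of a unit, the fixed factor $(1+i)^jq$, and

$$\prod_{p^\nu\|n_1}\varpi_p^{\,s_p}\bar\varpi_p^{\,\nu-s_p},\qquad0\le s_p\le\nu.$$

Thus $z\mapsto4\arg z/(2\pi)$ maps their classes modulo units onto a translate of the atoms of $\lambda_{n_1}$. Each half-open quarter circle contains exactly $r(n)/4$ points. It follows that

$$\Delta(n)=D(\lambda_{n_1}),\qquad\Delta_2(n)=D_2(\lambda_{n_1}).$$

By Landau's classical estimates, both $\mathcal N$ and the set of sums of two squares have $\asymp x/\sqrt{\log x}$ elements up to $x$. The number of sums of two squares up to $x$ with $b>b_0$ is

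$$\ll\frac x{\sqrt{\log x}}\sum_{b>b_0}\frac1b+x^{3/4}.$$

Since $\sum1/b$ converges, it suffices to treat each fixed $b$. Theorems 1 and 2 thus reduce to the case $n\in\mathcal N$, and Theorem 1 follows from (13). ∎

**Proof of Theorem 2.** By Sections 5.2 and 5.3, almost all $n\le x$ in $\mathcal N$ have the form $ap_1\cdots p_K$, where $a$ is good, $L/5\le K\le L$, and the $p_i>y$ are distinct.

Fix such $a$ and $K$. Let $\mathcal T$ be the set of ordered $K$-tuples of primes in $\mathcal P$ exceeding $y$, with product at most $x/a$. If $\phi:\mathbb T^K\to[0,1]$ is constant on the cells of side $5^{-K}$, then

$$\sum_{\mathcal T}\phi(\theta_{p_1},\dots,\theta_{p_K})=|\mathcal T|\int\phi+O\Big(K5^KT^{K-1}\frac xa\,e^{-c\sqrt{\log y}}\Big).\tag{15}$$

To prove this, replace $\phi$ by its average in one coordinate at a time. With the other primes fixed, $p_i$ ranges over $(y,z]$, where $z=x/(a\prod_{j\ne i}p_j)$. By (14), the replacement costs $O(5^Kze^{-c\sqrt{\log y}})$. Summing over the other primes using (11), and then over $i$, gives (15).

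Divide (15) by $K!$ and sum over $a$ and $K$. Since $\log y\ge L^3$, the errors total at most $x\exp(O(L\log L)-cL^{3/2})$. Tuples with a repeated prime contribute $O(x/y)$. Both quantities are $o(x/\sqrt{\log x})$, and $\phi$ may depend on $(a,K)$.

Consequently, after randomly ordering the $p_i$, the joint law of $(a,K)$ and the cell of the angle vector is within $o(1)$ in total variation of a law under which the cell is uniform given $(a,K)$.

Finally, $\Delta_2(n)/\ell(n)=D_2(\mu_K)/m^K$, and by (2) this quantity varies by $o(1)$ on each cell. Theorem 4, applied uniformly in good $a$, gives the stated limit law. ∎
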